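\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Exc}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}
\title{Sharp Tail Conditions for Beating Least Squares\\ in Compressed Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when nonlinear decoding improves on least squares for a highly undersampled vector with independent and identically distributed entries. Gribonval, Cevher and Davies showed that a finite fourth moment makes one decoder, the sparse oracle, lose to least squares under Gaussian measurements. We compare least squares with all decoders. For a centered distribution with finite variance whose density is bounded below on some interval, least squares is optimal to first order in the undersampling ratio $\delta$ if and only if $\Prob(|X|>t)=o(t^{-4}\log t)$. Sufficiency follows from a nonasymptotic bound that holds for every deterministic encoder with small leverage scores. When the distribution has a Gaussian component, we also optimize over all linear encoders: the recoverable fraction of the energy is $O(\delta)$ if and only if $\Prob(|X|>t)=O(t^{-4}\log t)$. For tail index $\alpha\in(2,4)$ this fraction has exact order $(\delta/\log(1/\delta))^{\alpha/2-1}$. Finally, we locate the threshold for the sparse oracle, and show that $\ell^1$ minimization is worse than the zero decoder at small $\delta$ as soon as $\E X^2\log(1+|X|)<\infty$.
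\end{abstract}

\section{Introduction}

A few linear measurements of a high-dimensional vector always reveal some of its energy. If the vector has $N$ independent and identically distributed (iid) centered entries, least squares recovers a fraction $m/N$ of the energy from $m$ measurements, whatever the distribution. Compressed sensing is useful when a nonlinear decoder recovers much more. This paper identifies the distributions for which that is possible when $m/N$ is small. The question meets three lines of work.

\subsubsection*{Compressible distributions}
The sparse approximation of iid and ergodic sequences is governed by their moments \cite{AUM,GCD,SD}. Gribonval, Cevher and Davies \cite{GCD} drew the consequences for Gaussian encoders. If $\E X^2=\infty$, the $\ell^1$ decoder has vanishing relative error at every undersampling ratio. If $\E X^4<\infty$, least squares beats the oracle sparse decoder at all small ratios \cite[Theorem 1]{GCD}. The intermediate range is treated there through examples. Their comparison also leaves open whether another decoder, or another encoder, can do substantially better than least squares.

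\subsubsection*{Optimal decoders}
For random encoders with iid entries and noisy measurements, the limiting Bayes error is given by the replica formula \cite{RP,BKMMZ}. These theorems require moments beyond the second; \cite{RP} assumes a fourth. Where they apply, they give the exact error at essentially every ratio, which we do not attempt. Our results concern noiseless measurements, cover all tails with finite variance, and hold for individual deterministic encoders. To our knowledge the tail criteria below are new even for Gaussian encoders. In statistics, conditional means are known to be nearly linear for most projections \cite{HL,SL}. This holds in a stronger sense than ours, but for $m=o(\log N)$ and under higher moment assumptions.

\subsubsection*{Optimal encoders}
Wu and Verd\'u \cite{WV} determined the number of measurements needed for exact or stable recovery. At low ratios, the closest work is that of Guo and Davies \cite{GD}. They introduced the sample distortion function, which is the smallest error over all linear encoders and all decoders, and gave two lower bounds on it. Section~\ref{sec:examples} compares these bounds with the exact orders obtained here.

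\subsection{Decoding errors, flat encoders and regularity}

Throughout, $\x=(x_1,\dots,x_N)$ has iid entries distributed as $X$, where $\E X=0$ and $\E X^2=1$. We write
\[
Q(t):=\Prob(|X|>t),\qquad T(t):=\E[X^2;|X|>t],\qquad t_\delta:=\sqrt{\delta^{-1}\log(1/\delta)}.
\]
Unless stated otherwise, $c$ and $C$ are positive constants that depend only on the law of $X$ and may change between occurrences.

An encoder is a matrix $\Phi\in\R^{m\times N}$ of rank $m$. A decoder is any measurable function of $\Phi$ and $\y=\Phi\x$. Least squares returns $P\x$, where $P=\Phi^+\Phi$ is the orthogonal projector onto the row space. Its mean squared error per entry is $1-m/N$.

\begin{definition}[Optimal error and excess error]
The optimal error of $\Phi$ is $D(\Phi):=N^{-1}\E\|\x-\E[\x|\y]\|_2^2$. The excess error of least squares is
\[
\Exc(\Phi):=1-\frac mN-D(\Phi)=\frac1N\,\E\big\|\E[\x|\y]-P\x\big\|_2^2 .
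\]
\end{definition}

We call one minus the normalized error of a decoder its \emph{gain}. Least squares has gain $m/N$, so it is optimal to first order when $\Exc(\Phi)$ is negligible compared with $m/N$.

The Gaussian encoder $\Phi_N$ has $m=\lfloor\delta N\rfloor$ rows and iid $\mathcal N(0,1/m)$ entries independent of $\x$. Let $\underline e(\delta)$ and $\overline e(\delta)$ be the lower and upper limits of $\E\,\Exc(\Phi_N)$ as $N\to\infty$.

\begin{definition}[Flat encoders]
An encoder is $\lambda$-flat if its leverage scores satisfy $P_{ii}\le\lambda$ for all $i$. We let $e_{\rm flat}(\lambda)$ be the supremum of $\Exc(\Phi)$ over all $\lambda$-flat encoders of all sizes.
\end{definition}

The leverage scores average to $m/N$. Any $m$ rows of a Hadamard matrix form an $(m/N)$-flat encoder, and any $m$ rows of the discrete cosine transform form a $(2m/N)$-flat one.

Some regularity is unavoidable, since a single Gaussian measurement determines $\x$ when $X$ is discrete. We use two conditions.
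\begin{itemize}
\item[(R1)] The law of $X$ dominates a positive multiple of Lebesgue measure on some interval.
\item[(R2)] The law of $X$ dominates a positive multiple of some nondegenerate Gaussian law.
\end{itemize}
Condition (R1) holds if $X$ has a density that is continuous and positive at one point, so it covers every example in \cite{GCD}. The stronger condition (R2) holds for Gaussian scale mixtures, including the Laplace and Student laws, and for the symmetric generalized Pareto laws.

\subsection{Structure of the paper}
Section~\ref{sec:main} states the results and collects them in Table~\ref{tab}. Section~\ref{sec:mechanism} explains the mechanism and states the two lemmas on which it rests. Section~\ref{sec:examples} works through examples, and Section~\ref{sec:discussion} lists what remains open. All proofs are in the appendix.

\section{Main results}\label{sec:main}

At small undersampling ratios, the conclusions are as follows.
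\begin{enumerate}
\item The tail at which nonlinear decoding starts to pay is $t^{-4}\log t$.
\item For lighter tails, no decoder improves on least squares to first order, for any encoder with leverage scores $O(m/N)$.
\item For power-law tails, designing the encoder changes the optimal gain by at most a constant factor.
\item The sparse oracle has a different threshold, $t^{-4}$. Sparse solutions of $\Phi\hat\x=\y$ fail for far heavier tails.
\end{enumerate}

\subsection{Least squares vs.\ all decoders}

\begin{theorem}[First-order optimality of least squares]\label{th:main}
Assume (R1). The following are equivalent:
\begin{enumerate}
\item[(i)] $Q(t)=o(t^{-4}\log t)$ as $t\to\infty$;
\item[(ii)] $e_{\rm flat}(\delta)=o(\delta)$ as $\delta\to0$;
\item[(iii)] $\overline e(\delta)=o(\delta)$ as $\delta\to0$.
\end{enumerate}
\end{theorem}

A finite fourth moment gives $Q(t)=o(t^{-4})$, and hence (i). In the almost sure setting of \cite{GCD}, the theorem has the following consequence.

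\begin{corollary}\label{cor:as}
Assume (R1) and (i), and let $\epsilon>0$. There is $\delta_0>0$ such that the following holds for $\delta<\delta_0$. If $\Delta_N$ are any decoders for the Gaussian encoders, and $\|\Delta_N(\Phi_N\x)-\x\|_2^2/\|\x\|_2^2$ converges almost surely to a constant $\ell$, then $\ell\ge1-(1+\epsilon)\delta$.
\end{corollary}

Theorem~\ref{th:main} follows from a two-sided estimate. Up to constants and a remainder, the excess error is the energy carried by entries of size at least $t_\delta$. Set $\beta_2:=11/20$ and $\beta_3:=11/10$.

\begin{theorem}[Size of the excess error]\label{th:quant}
\leavevmode
\begin{enumerate}
\item[(a)] Assume (R1) and $\E|X|^r<\infty$, where $r\in\{2,3\}$. For every $0<\lambda\le1/2$ and every $\lambda$-flat encoder $\Phi$ of any size,
\begin{equation}\label{eq:upper}
\Exc(\Phi)\le C\big(T(c\,t_\lambda)+\lambda^{\beta_r}\big).
\end{equation}
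Moreover, $\overline e(\delta)\le e_{\rm flat}(2\delta)$.
\item[(b)] Without any regularity assumption, for $0<\delta\le1/4$,
\begin{equation}\label{eq:lower}
\underline e(\delta)\ge\tfrac1{10}\,T(15\,t_\delta)-6\delta^2 .
\end{equation}
\end{enumerate}
\end{theorem}

The exponents are not optimized; we use only $\beta_2>1/2$ and $\beta_3>1$. The decoder behind \eqref{eq:lower} computes the least squares solution and divides its large entries by $\delta$.

\subsection{Arbitrary encoders}

The sample distortion function of \cite{GD} is
\[
D^*(\delta):=\inf\{D(\Phi):\ N\ge1,\ \Phi\in\R^{m\times N},\ m\le\delta N\}.
\]
Least squares shows that $1-D^*(\delta)\ge\delta$.

\begin{theorem}[Optimal gain over all encoders and decoders]\label{th:all}
As $\delta\to0$, the following hold.
\begin{enumerate}
\item[(a)] Under (R1), if $Q(t)=O(t^{-4})$, then $1-D^*(\delta)=O(\delta)$. This applies whenever $\E X^4<\infty$.
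\item[(b)] Under (R2), $1-D^*(\delta)=O(\delta)$ if and only if $Q(t)=O(t^{-4}\log t)$.
\item[(c)] Under (R2), if $Q(t)\asymp t^{-\alpha}$ with $2<\alpha<4$, then
\[
1-D^*(\delta)\asymp\Big(\frac{\delta}{\log(1/\delta)}\Big)^{\alpha/2-1},
\]
and Gaussian encoders attain this order.
\end{enumerate}
\end{theorem}

\begin{remark}
Flatness cannot be dropped from Theorem~\ref{th:main}. If $\Exc(\Phi)>0$, appending zero columns to $\Phi$ reduces $\Exc(\Phi)$ and $m/N$ in the same proportion. This is the zeroing procedure of \cite{GD}.
\end{remark}

\subsection{Sparse decoders, with and without an oracle}

The oracle sparse decoder is told the positions of the $k$ largest entries and regresses $\y$ on the corresponding columns. This side information places it outside the scope of Theorem~\ref{th:main}. Suppose, as in \cite{GCD}, that $X$ has a density and that the distribution function of $|X|$ increases strictly from $0$ to $1$ on an interval. By \cite[Theorem 4]{GCD}, if $k/m\to\rho\in(0,1)$, the relative squared error of the oracle under Gaussian encoding tends almost surely to $G_2(\rho\delta)/(1-\rho)$, where
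\begin{equation}\label{eq:G}
G_2(\kappa)=1-\int_0^\kappa Q^{-1}(u)^2\,du .
\end{equation}
Its best error is therefore $H(\delta):=\inf_{0<\rho<1}G_2(\rho\delta)/(1-\rho)$. The next statement refines the comparison in \cite[Lemma 1]{GCD}.

\begin{prop}[Threshold of the oracle]\label{prop:oracle}
In this setting,
\[
\liminf_{t\to\infty}t^4Q(t)\le\liminf_{\delta\to0}\frac{1-H(\delta)}{\delta}
\le\limsup_{\delta\to0}\frac{1-H(\delta)}{\delta}\le\limsup_{t\to\infty}t^4Q(t).
\]
\end{prop}

Thus least squares beats the oracle at small $\delta$ if $\limsup t^4Q(t)<1$, and loses to it if $\liminf t^4Q(t)>1$. Theorem~1 of \cite{GCD} falls in the case $t^4Q(t)\to0$, where the gain of the oracle is $o(\delta)$.

Without the oracle, sparse solutions that fit the data do much worse.

\begin{theorem}[Sparse solutions lose to the zero decoder]\label{th:sparse}
Assume $T(t)\log t\to0$, which holds if $\E X^2\log(1+|X|)<\infty$. There is $\delta_0>0$ such that for each $\delta<\delta_0$, almost surely for all large $N$, every $\hat\x$ with $\Phi_N\hat\x=\Phi_N\x$ and at most $m$ nonzero entries satisfies
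\[
\frac{\|\hat\x-\x\|_2^2}{\|\x\|_2^2}\ge1+\frac1{3\log(1/\delta)} .
\]
\end{theorem}

This covers the $\ell^1$ decoder, whose output almost surely has at most $m$ nonzero entries. The logarithmic cost of fitting \emph{noise} with a sparse vector is known \cite{MVSS,CL,WDY}; see \cite{LW} for exact asymptotics of the $\ell^1$ interpolator. Theorem~\ref{th:sparse} adapts that mechanism, with the bulk of the signal in the role of the noise.

\begin{table}[ht]\centering
\caption{Gain as $\delta\to0$ under (R2), when $Q(t)\sim At^{-\alpha}$}\label{tab}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l||c|c|c|}\hline
Encoder & Decoder & $2<\alpha<4$ & $\alpha=4$ & $\alpha>4$\\\hline\hline
any & least squares & $\delta$ & $\delta$ & $\delta$\\\hline
Gaussian & best & $\asymp(\delta/\log\frac1\delta)^{\alpha/2-1}$ & $\delta+\Theta(\delta/\log\frac1\delta)$ & $\delta+o(\delta)$\\\hline
best & best & $\asymp(\delta/\log\frac1\delta)^{\alpha/2-1}$ & $\asymp\delta$ & $\asymp\delta$\\\hline
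Gaussian & sparse oracle & $\gg\delta$ & $\sim A\delta$ & $o(\delta)$\\\hline
Gaussian & $\ell^1$ & negative & negative & negative\\\hline
\end{tabular}
\end{table}

\section{How the other entries hide a given entry}\label{sec:mechanism}

The measurements are noiseless, so the only obstacle to estimating $x_i$ is the randomness of the other entries. We extract a smooth part of that randomness and show that it acts on $x_i$ like strong additive noise.

\subsection{Splitting off a smooth component}

Call $q$ a \emph{bump} if it is a probability density proportional to $(1-(w-w_0)^2/l^2)_+^{12}$ for some $w_0\in\R$ and $l>0$. Under (R1), the law of $X$ dominates $\eta q$ for some bump $q$ and some $\eta\in(0,1)$. Under (R2), the same is true with $q$ Gaussian. In both cases we may write
\begin{equation}\label{eq:split}
x_j=\varepsilon_jU_j+(1-\varepsilon_j)V_j ,
\end{equation}
where all variables are independent, $\varepsilon_j$ is Bernoulli$(\eta)$, and $U_j$ has density $q$. This splitting is classical; see \cite{BC} for its use in integration by parts.

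Let $\phi_j$ be the columns of $\Phi$, and set
\[
S:=\{j:\varepsilon_j=1\},\qquad S_i:=S\setminus\{i\},\qquad \mathcal F_i:=\sigma(\varepsilon_j,V_j:j\ne i).
\]
Suppose that $\phi_i=\sum_{j\in S_i}v_j\phi_j$, where $v$ depends only on $S_i$. Then
\begin{equation}\label{eq:hide}
\y=\sum_{j\in S_i}(U_j+x_iv_j)\phi_j+\sum_{j\notin S,\ j\ne i}V_j\phi_j .
\end{equation}
Given $\mathcal F_i$, the measurements are thus a function of $W=(U_j+x_iv_j)_{j\in S_i}$. This is a noisy observation of $x_i$ with signal-to-noise ratio of order $\|v\|_2^2$.

For a flat encoder, a short vector $v$ exists for nearly every $i$. Define $a^{(i)}:=(P_{ij}/\eta)_{j\in S_i}$.

\begin{lemma}\label{le:hidden}
There are $C_1,C,\lambda_0>0$, depending only on $\eta$, with the following property. Let $\Phi$ be $\lambda$-flat with $\lambda\le\lambda_0$. Call $i$ \emph{hidden} if some $v\in\R^{S_i}$ satisfies
\[
\phi_i=\sum_{j\in S_i}v_j\phi_j,\qquad \|v-a^{(i)}\|_2\le C_1\lambda^{2/3}.
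\]
Then the expected number of indices that are not hidden is at most $C\lambda^{4/3}N$.
\end{lemma}

\subsection{Estimating one heavy-tailed entry}

Let $\psi:=-q'/q$ be the score of $q$. The next lemma shows that, apart from the far tail, the best estimate of an entry agrees with the best estimate of a linear combination of scores.

\begin{lemma}\label{le:scalar}
Let $q$ be a bump or a Gaussian density, and let $U\in\R^n$ have iid entries with density $q$, independent of $X$. For $v\in\R^n$ with $\|v\|_2^2\le s$, set
\[
W:=U+Xv,\qquad \zeta:=\E\Big[X-\sum_jv_j\psi(U_j)\,\Big|\,W\Big].
\]
There are $c,C,s_0>0$, depending only on $q$ and the law of $X$, such that the following hold for $0<s\le s_0$.
\begin{enumerate}
\item[(a)] Let $\E|X|^r<\infty$ with $r\in\{2,3\}$. If $q$ is Gaussian, or if $\|v\|_\infty\le s^{2/3}$, then $\E\zeta^2\le C\big(T(c\,t_s)+s^{\beta_r}\big)$.
\item[(b)] If $Q(t)=O(t^{-4})$, then $\E\zeta^2\le Cs$.
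\end{enumerate}
\end{lemma}

Since $v$ is close to $a^{(i)}$, the combination of scores attached to index $i$ is close to the $i$-th entry of $P\xi$, where $\xi_j=\varepsilon_j\psi(U_j)/\eta$. Hence $\E[\x|\y]$ is close to the row space of $\Phi$. Its projection onto that space is exactly $P\x$. This is how the sharp first-order constant survives the losses incurred in the splitting. The step is a relative of the projection identity for scores in \cite{Bla}.

\section{Worked examples}\label{sec:examples}

The entropy bound of Guo and Davies \cite{GD} stays away from $1$ as $\delta\to0$ for every non-Gaussian law, so it does not show that the optimal gain vanishes. Their model-based bound applies to a Gaussian scale mixture with random variance $\Theta$. It reads
\begin{equation}\label{eq:mbb}
1-D^*(\delta)\le\E[\Theta;\Theta>\theta],\qquad\text{where }\Prob(\Theta>\theta)=\delta .
\end{equation}
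The right side is $O(\delta)$ only if $\Theta$ is bounded.

\begin{example}[Laplace and generalized Gaussian distributions]
For the Laplace law, $\Theta$ is exponential and \eqref{eq:mbb} equals $\delta(1+\log(1/\delta))$. Theorem~\ref{th:all}(a) removes the logarithm, and gives the exact order $\delta$ for every generalized Gaussian law. For Gaussian, partial Hadamard and partial cosine encoders, Theorem~\ref{th:quant} shows that the Bayes decoder has gain $\delta+O(\delta^{11/10})$.
\end{example}

\begin{example}[Student distributions]
With $\alpha>2$ degrees of freedom, \eqref{eq:mbb} has order $\delta^{1-2/\alpha}$. Theorem~\ref{th:all} improves this by a power of $\delta$ for every $\alpha$. For $\alpha=3$, the bound $\delta^{1/3}$ is replaced by the exact order $\sqrt{\delta/\log(1/\delta)}$. For $\alpha=4$, the bound $\sqrt\delta$ is replaced by the exact order $\delta$.

The case $\alpha=4$ also shows that the oracle can mislead. After scaling to unit variance, $t^4Q(t)\to3/2$. Under Gaussian encoding the oracle therefore has gain $(3/2+o(1))\delta$, while no decoder without side information exceeds $(1+o(1))\delta$.
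\end{example}

\begin{example}[Maximum a posteriori decoding]
Consider, after scaling, the density proportional to $(1+|x|^\tau)^{-(\alpha+1)/\tau}$ with $0<\tau\le1$. It is asked in \cite[Section VI]{GCD} whether the maximum a posteriori decoder for these laws is close to optimal. That decoder minimizes $\sum_if(|\hat x_i|)$ subject to $\Phi\hat\x=\y$, for a strictly concave $f$. The columns on the support of a minimizer are linearly independent, since otherwise a small move along a kernel vector, in one of the two directions, would lower the cost. Theorem~\ref{th:sparse} therefore applies. For every $\alpha>2$, this decoder is worse than the zero decoder at small $\delta$, although it uses the true prior.
\end{example}

\section{Concluding discussion}\label{sec:discussion}

The three thresholds come from three different comparisons. The oracle profits from entries larger than $\delta^{-1/2}$, and their energy has order $\delta$ when $Q(t)\asymp t^{-4}$. A decoder without side information must also locate these entries. This raises the useful size to $t_\delta$ and moves the threshold to $t^{-4}\log t$. A sparse solution of $\Phi\hat\x=\y$ pays a further cost of order $1/\log(1/\delta)$, which no power-law tail with finite variance offsets.

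Several questions remain. The constants inside $T$ in \eqref{eq:upper} and \eqref{eq:lower} do not match. The upper bounds do not cover densities that fail (R1), or measurements chosen adaptively. We also have not proved a converse to Theorem~\ref{th:sparse}.

\appendix

\subsection{Proof of Lemma~\ref{le:hidden}}

Left multiplication by an invertible matrix changes neither $P$ nor the linear relations between columns. We may thus assume $\Phi\Phi^T=I_m$, so that $\langle\phi_i,\phi_j\rangle=P_{ij}$. Note that $\sum_{j,k}P_{jk}^2=m\le\lambda N$ and $|P_{jk}|\le\lambda$.

Let $\Phi_S$ consist of the columns indexed by $S$. Put $\chi_j:=\varepsilon_j/\eta-1$ and
\[
M:=\eta^{-1}\Phi_S\Phi_S^T-I_m=\sum_j\chi_j\phi_j\phi_j^T .
\]
The $\chi_j$ are independent and centered, so
\begin{equation}\label{eq:M4}
\E\tr M^4=\E\chi_1^4\sum_jP_{jj}^4+(\E\chi_1^2)^2\sum_{j\ne k}\big(2P_{jj}P_{kk}P_{jk}^2+P_{jk}^4\big)\le C\lambda^2m\le C\lambda^3N .
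\end{equation}

Write $K:=\eta^{-1}\Phi_S^T\Phi_S=\sum_k\mu_kw_kw_k^T$, with $\mu_k>0$ and orthonormal $w_k\in\R^S$. The numbers $\mu_k-1$ are eigenvalues of $M$, counted with multiplicity. The matrix $\Pi:=\sum_kw_kw_k^T$ is the projector onto the row space of $\Phi_S$. Let $\theta:=\lambda^{1/6}$, which we may assume is at most $1/2$. For $i\in S$ define
\[
d_i:=\sum_{k:\,|\mu_k-1|>\theta}(1-\mu_k)^2w_k(i)^2 .
\]
The remaining eigenvalues are at least $1/2$, and $K_{ii}\le\lambda/\eta$. Hence
\begin{equation}\label{eq:PiK}
\|(\Pi-K)e_i\|_2^2=\sum_k(1-\mu_k)^2w_k(i)^2\le2\theta^2K_{ii}+d_i\le 2\lambda^{4/3}/\eta+d_i .
\end{equation}
Also $\sum_{i\in S}d_i\le\theta^{-2}\tr M^4$. By \eqref{eq:M4}, the expected number of $i\in S$ with $d_i>\lambda^{4/3}$ is at most $C\lambda^{3-1/3-4/3}N=C\lambda^{4/3}N$.

Now let $i\in S$ satisfy $d_i\le\lambda^{4/3}$, and set $\pi:=\Pi e_i$. Then $\Phi_S\pi=\phi_i$ and $\|\pi\|_2\le1$. By \eqref{eq:PiK}, $0\le\pi_i\le C\lambda^{2/3}\le1/2$ for small $\lambda$. Let $\pi'$ be the restriction of $\pi$ to $S_i$, and put $v:=\pi'/(1-\pi_i)$. Then $\sum_{j\in S_i}v_j\phi_j=\phi_i$. The restriction of $Ke_i$ to $S_i$ is $a^{(i)}$, so
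\[
\|v-a^{(i)}\|_2\le\|\pi'-a^{(i)}\|_2+2\pi_i\le C_1\lambda^{2/3}
\]
for a suitable $C_1$. Thus $i$ is hidden.

Whether $i$ is hidden depends only on $S_i$, which is independent of $\varepsilon_i$. Therefore
\[
\eta\sum_i\Prob(i\text{ is not hidden})=\E\,\#\{i\in S:\ i\text{ is not hidden}\}\le C\lambda^{4/3}N .
\]
This proves the lemma. \hfill$\square$

\subsection{Proof of Lemma~\ref{le:scalar}}

Given $X=t$, the density of $W$ is $f_t(w):=\prod_jq(w_j-tv_j)$. Put $b_t:=f_t^{1/4}$. Dots denote derivatives in $t$, and $L^p$ norms refer to Lebesgue measure on $\R^n$.

\emph{Step 1: derivatives.} The function $q^{1/4}$ is $C^2$, and
\[
\E\psi(U_1)=0,\qquad \E\psi(U_1)^8<\infty,\qquad \E\psi'(U_1)^4<\infty .
\]
This is clear for a Gaussian. For a bump, let $d(w)$ be the distance from $w$ to the complement of the support. Then $q\asymp d^{12}$, and inside the support $|\psi|\le C/d$ and $|\psi'|\le C/d^2$, which gives the moment bounds.

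With $\Sigma_t(w):=\sum_jv_j\psi(w_j-tv_j)$, we have
\[
\dot f_t=f_t\Sigma_t,\qquad \dot b_t=\tfrac14b_t\Sigma_t,\qquad
\ddot b_t=b_t\Big(\tfrac1{16}\Sigma_t^2-\tfrac14\sum_jv_j^2\psi'(w_j-tv_j)\Big).
\]
Under $f_t$, the variable $\Sigma_t$ is a sum of independent centered terms. The Marcinkiewicz--Zygmund inequality gives $\int\Sigma_t^8f_t\le Cs^4$. Together with Minkowski's inequality, this yields, uniformly in $t$ and $n$,
\begin{equation}\label{eq:b}
\|b_t\|_{L^4}=1,\qquad\|\dot b_t\|_{L^4}\le C\sqrt s,\qquad\|\ddot b_t\|_{L^4}\le Cs .
\end{equation}

\emph{Step 2: duality.} It suffices to bound $|\E[\zeta g(W)]|$ uniformly over bounded measurable $g$ with $\E g(W)^2=1$. Define
\[
F(t):=\int gf_t,\qquad F'(t)=\int g\dot f_t,\qquad\nu(t):=\Big(\int g^2f_t\Big)^{1/2}=\|gb_t^2\|_{L^2}.
\]
Then $\E[\zeta g(W)]=\E[XF(X)-F'(X)]$, and
\begin{equation}\label{eq:F}
|F(t)|\le\nu(t),\qquad|F'(t)|\le C\sqrt s\,\nu(t),\qquad\E\nu(X)^2=1 .
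\end{equation}
Since $\E[X^2+\nu(X)^2]=2$, there is $t_0$ with $|t_0|\le\sqrt2$ and $\nu(t_0)\le\sqrt2$.

The expression $\E[XF(X)-F'(X)]$, familiar from Stein's method, vanishes for affine $F$ because $\E X=0$ and $\E X^2=1$. Subtracting the tangent at $t_0$ gives $\E[\zeta g(W)]=\E\mathcal R(X)$, where
\[
\mathcal R(t):=t\big[F(t)-F(t_0)-(t-t_0)F'(t_0)\big]-\big[F'(t)-F'(t_0)\big].
\]

\emph{Step 3: a cutoff.} Write $h:=t-t_0$, $b:=b_{t_0}$ and $\dot b:=\dot b_{t_0}$. Since $f_t=b_t^4$, pointwise
\begin{align*}
|f_t-f_{t_0}-h\dot f_{t_0}|&\le6(b_t^2+b^2)(b_t-b)^2+4b^3|b_t-b-h\dot b|,\\
|\dot f_t-\dot f_{t_0}|&\le12(b_t^2+b^2)|b_t-b|\,|\dot b_t|+4b^3|\dot b_t-\dot b| .
\end{align*}
By \eqref{eq:b}, the $L^4$ norms of $b_t-b$, $b_t-b-h\dot b$ and $\dot b_t-\dot b$ are at most $C\sqrt s|h|$, $Csh^2$ and $Cs|h|$, respectively. Multiply the two inequalities by $|g|$, integrate, and use H\"older's inequality with exponents $(2,4,4)$. The integrals are at most $Csh^2(1+\nu(t))$ and $Cs|h|(1+\nu(t))$. Hence
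\begin{equation}\label{eq:Rin}
|\mathcal R(t)|\le Cs(1+|t|)^3(1+\nu(t)).
\end{equation}

Fix $\tau_1\in[2,s^{-1/2}]$. For $|t|>\tau_1$, we use \eqref{eq:F} instead:
\[
|\mathcal R(t)|\le|tF(t)|+C\big(|t|+\sqrt s\,t^2+\sqrt s\,\nu(t)\big).
\]
If $\E|X|^r<\infty$ with $r\in\{2,3\}$, then
\[
\E[|X|;|X|>\tau_1]\le C\tau_1^{1-r},\qquad T(\tau_1)\le C\tau_1^{2-r},\qquad
\E[\nu(X);|X|>\tau_1]\le Q(\tau_1)^{1/2}\le C\tau_1^{-r/2}.
\]
Combine these with $\sqrt s\le1/\tau_1$, and apply \eqref{eq:Rin} and Cauchy--Schwarz on $\{|X|\le\tau_1\}$. We obtain
\begin{equation}\label{eq:cut}
|\E\mathcal R(X)|\le Cs\Big(\E\big[(1+|X|)^6;|X|\le\tau_1\big]\Big)^{1/2}+C\tau_1^{1-r}+\E\big[|XF(X)|;|X|>\tau_1\big].
\end{equation}
By \eqref{eq:F}, we also have for every $\tau>0$
\begin{equation}\label{eq:far}
\E\big[|XF(X)|;|X|>\tau\big]\le T(\tau)^{1/2}.
\end{equation}

To prove (b), take $r=2$ and $\tau_1=s^{-1/2}$. The assumption $Q(t)=O(t^{-4})$ gives $\E[X^6;|X|\le\tau_1]\le C\tau_1^2$ and $T(\tau_1)\le C\tau_1^{-2}$. Each term of \eqref{eq:cut} is then at most $C\sqrt s$, as required.

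\emph{Step 4: change of measure.} For (a), take $\tau_1:=s^{-3/10}$ and $\tau_2:=c\,t_s$, so that $\tau_1<\tau_2$ for small $s$. We claim that, for a suitable $c$,
\begin{equation}\label{eq:mid}
|F(t)|\le Cs^{-1/40}+Cs^{3/4}\nu(t)\qquad\text{when }\tau_1<|t|\le\tau_2 .
\end{equation}
Put $u:=(t-t_0)v$, so that $\|u\|_2^2\le4c^2\log(1/s)$. For any set $\Omega$ on which $f_{t_0}>0$, Cauchy--Schwarz gives
\begin{equation}\label{eq:com}
|F(t)|\le\nu(t_0)\Big(\int_\Omega\frac{f_t^2}{f_{t_0}}\Big)^{1/2}+\nu(t)\Big(\int_{\Omega^c}f_t\Big)^{1/2}.
\end{equation}
We will find $\Omega$, and $C_0$ depending only on $q$, such that
\begin{equation}\label{eq:Omega}
\int_\Omega\frac{f_t^2}{f_{t_0}}\le e^{C_0\|u\|_2^2},\qquad\int_{\Omega^c}f_t\le Cs^{3/2}.
\end{equation}
Then \eqref{eq:mid} follows from \eqref{eq:com} by choosing $c$ with $4C_0c^2=1/20$.

If $q$ is Gaussian, \eqref{eq:Omega} holds with $\Omega=\R^n$ and $C_0$ the inverse variance of $q$.

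If $q$ is a bump, take $\Omega:=\{w:\ d(w_j-tv_j)>2|u_j|\text{ for all }j\}$. For $z\in\R$, let $I_z:=\{d>2|z|\}$ and $q_z:=q(\cdot+z)$. On $I_z$ we have $q_z\asymp d^{12}$ and $|q-q_z|\le C|z|d^{11}$. Moreover, $I_z+z$ contains $\{d>3|z|\}$. Hence
\[
\int_{I_z}\frac{q^2}{q_z}=\int_{I_z}\frac{(q-q_z)^2}{q_z}+2\int_{I_z}q-\int_{I_z}q_z
\le Cz^2+1+\int_{\{d\le3|z|\}}q\le1+C_0z^2,
\]
because the last integral is at most $\min(1,C|z|^{13})$. Taking the product over $z=u_j$ gives the first part of \eqref{eq:Omega}. For the second part, the assumption on $v$ gives $\|u\|_\infty\le2c\,s^{1/6}\sqrt{\log(1/s)}$. A union bound yields
\[
\int_{\Omega^c}f_t\le C\sum_j|u_j|^{13}\le C\|u\|_\infty^{11}\|u\|_2^2\le Cs^{11/6}\log^{13/2}(1/s)\le Cs^{3/2}.
\]

\emph{Step 5: conclusion.} By \eqref{eq:mid} and \eqref{eq:far}, the last term of \eqref{eq:cut} is at most $Cs^{-1/40}\tau_1^{1-r}+Cs^{3/4}+T(\tau_2)^{1/2}$. The first term is at most $Cs\,\tau_1^{3-r/2}$. Taking the supremum over $g$ and squaring,
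\[
\E\zeta^2\le C\big(s^{(2+3r)/10}+s^{3(r-1)/5-1/20}+s^{3/2}+T(c\,t_s)\big).
\]
The first two exponents are $4/5$ and $11/20$ when $r=2$, and $11/10$ and $23/20$ when $r=3$. This proves (a). \hfill$\square$

\subsection{Proof of Theorem~\ref{th:quant}(a)}

Since $\Exc(\Phi)\le1$, we may assume that $\lambda$ is small. Use \eqref{eq:split} with a bump $q$. Put $\xi_j:=\varepsilon_j\psi(U_j)/\eta$ and $\mathbf h:=\E[\x|\y]-P\x$.

The vector $P\x$ is a function of $\y$. Hence $\mathbf h$ is a function of $\y$ and $P\mathbf h=0$. It follows that
\[
\E\|\mathbf h\|_2^2=\E\langle\mathbf h,\x\rangle=\E\langle\mathbf h,\x-P\xi\rangle=\E\big\langle\mathbf h,\E[\x-P\xi\,|\,\y]\big\rangle .
\]
By Cauchy--Schwarz, $N\Exc(\Phi)\le\E\|\E[\x-P\xi\,|\,\y]\|_2^2$. Write
\[
(\x-P\xi)_i=Z_i-P_{ii}\xi_i,\qquad Z_i:=x_i-\sum_{j\in S_i}a^{(i)}_j\psi(U_j).
\]
Since $\E(P_{ii}\xi_i)^2\le C\lambda^2$, the conditional Jensen inequality gives
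\begin{equation}\label{eq:sum}
N\Exc(\Phi)\le C\lambda^2N+2\sum_i\E\big[\E[Z_i|\y,\mathcal F_i]^2\big].
\end{equation}

Fix $i$ and condition on $\mathcal F_i$. This determines $S_i$ and whether $i$ is hidden. It does not change the joint law of $x_i$ and $(U_j)_{j\ne i}$. Note that
\[
\|a^{(i)}\|_2^2\le P_{ii}/\eta^2\le\lambda/\eta^2,\qquad\|a^{(i)}\|_\infty\le\lambda/\eta .
\]

If $i$ is not hidden, we use the bound $\E[Z_i^2|\mathcal F_i]=1+\|a^{(i)}\|_2^2\,\E\psi(U_1)^2\le C$.

If $i$ is hidden, choose $v$ as in Lemma~\ref{le:hidden}. Then $\|v\|_2^2\le s$ and $\|v\|_\infty\le s^{2/3}$ for $s=C_2\lambda$, with $C_2$ a large constant. By \eqref{eq:hide}, $\y$ is a function of $W=(U_j+x_iv_j)_{j\in S_i}$. Replacing $a^{(i)}$ by $v$ changes $Z_i$ by a variable with second moment at most $C\lambda^{4/3}$. Jensen's inequality and Lemma~\ref{le:scalar}(a) therefore give
\[
\E\big[\E[Z_i|\y,\mathcal F_i]^2\,\big|\,\mathcal F_i\big]\le C\big(T(c\,t_s)+s^{\beta_r}+\lambda^{4/3}\big).
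\]

Insert both bounds in \eqref{eq:sum} and apply Lemma~\ref{le:hidden}. Since $t_s\asymp t_\lambda$ and $\beta_r<4/3$, this proves \eqref{eq:upper}.

For the Gaussian encoder, each $P_{ii}$ has law Beta$(m/2,(N-m)/2)$. Chi-square concentration shows that $\Prob(P_{ii}>2\delta)$ is exponentially small in $N$. Thus $\Phi_N$ is $2\delta$-flat with probability tending to one, and $\overline e(\delta)\le e_{\rm flat}(2\delta)$. \hfill$\square$

\subsection{Proof of Theorem~\ref{th:quant}(b)}

We threshold a linear estimate, a standard device; see for instance \cite{RG}. Put $u:=3t_\delta$ and $\mathbf z:=P\x/\delta$. Consider the decoder with $\hat x_i=z_i$ if $|z_i|>4u$, and $\hat x_i=\delta z_i$ otherwise. Comparing it with least squares and using exchangeability,
\begin{equation}\label{eq:improve}
\E\,\Exc(\Phi_N)\ge\E\big[(x_1-\delta z_1)^2-(x_1-z_1)^2;\ |z_1|>4u\big].
\end{equation}

By rotation invariance, given $\x\ne0$,
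\[
P\x=B\x+\sqrt{B(1-B)}\,\|\x\|_2\,\boldsymbol\theta ,
\]
where $B$ is Beta$(m/2,(N-m)/2)$ and $\boldsymbol\theta$ is uniform on the unit sphere of $\x^\perp$. In probability, $B\to\delta$, $\|\x\|_2^2/N\to1$ and $x_1/\|\x\|_2\to0$. Hence $(x_1,z_1)$ converges in law to $(X,Y)$, where
\[
Y=X+\sigma Z,\qquad\sigma^2=(1-\delta)/\delta,
\]
and $Z$ is standard Gaussian and independent of $X$. Also $\E z_1^2=m/(N\delta^2)\to1/\delta=\E Y^2$, so the variables $z_1^2$ are uniformly integrable. As $Y$ has no atoms, the right side of \eqref{eq:improve} tends to $\E J$, where
\[
J:=\big[((1-\delta)Y-\sigma Z)^2-\sigma^2Z^2\big]\mathbf 1_{\{|Y|>4u\}} .
\]

Suppose first that $\sigma|Z|\le u$. If $|Y|>4u$, then $\sigma|Z|\le|Y|/4$, and $\delta\le1/4$ gives $J\ge3Y^2/16$. In particular $J\ge0$. If also $|X|>5u$, then $|Y|>4|X|/5>4u$, so $J\ge3X^2/25$.

If instead $\sigma|Z|>u$, then $Z^2>9\log(1/\delta)$ and $J\ge-Z^2/\delta$. This event has probability less than $1/100$, and
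\[
\E[Z^2;Z^2>9\log(1/\delta)]\le\delta^3\,\E[Z^2e^{Z^2/3}]=3^{3/2}\delta^3 .
\]
Altogether $\E J\ge\frac{3}{25}\cdot\frac{99}{100}\,T(5u)-3^{3/2}\delta^2$, which implies \eqref{eq:lower}. \hfill$\square$

\subsection{Proof of Theorem~\ref{th:main} and Corollary~\ref{cor:as}}

We have $T(t)=t^2Q(t)+2\int_t^\infty uQ(u)\,du$. Hence (i) is equivalent to $T(t)=o(t^{-2}\log t)$. Moreover, $t_\delta$ tends continuously to infinity as $\delta\to0$, and $t_\delta^{-2}\log t_\delta\sim\delta/2$. For each fixed $c>0$ it follows that
\begin{equation}\label{eq:equiv}
Q(t)=o(t^{-4}\log t)\quad\Longleftrightarrow\quad T(c\,t_\delta)=o(\delta).
\end{equation}
The same equivalence holds with $O$ in place of $o$.

If (i) holds, then $\E|X|^3<\infty$, and \eqref{eq:upper} with $r=3$ gives (ii). The inequality $\overline e(\delta)\le e_{\rm flat}(2\delta)$ shows that (ii) implies (iii). Finally, (iii) and \eqref{eq:lower} give $T(15t_\delta)=o(\delta)$, which is (i).

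For the corollary, project the output of $\Delta_N$ onto the ball of radius $2\sqrt N$. Almost surely $\x$ lies in this ball for large $N$, and then the projection does not increase the error. The new squared error per entry is at most $8+2\|\x\|_2^2/N$, which is uniformly integrable. The upper limit of its expectation is therefore at most $\ell$. It is also at least $1-\delta-\overline e(\delta)$, and (iii) concludes the proof. \hfill$\square$

\subsection{Proof of Theorem~\ref{th:all}}

Gaussian encoders show that $1-D^*(\delta)\ge\delta+\underline e(\delta)$. Together with \eqref{eq:lower} and the $O$ version of \eqref{eq:equiv}, this gives necessity in (b). It also gives the lower bound in (c), where $T(t)\asymp t^{2-\alpha}$.

For the upper bounds, let $\Phi$ be any encoder with $m\le\delta N$. Use \eqref{eq:split}, with $q$ a bump in case (a) and Gaussian in cases (b) and (c). Define
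\[
s_i:=\min\Big\{\|v\|_2^2:\ \phi_i=\sum_{j\in S_i}v_j\phi_j\Big\},\qquad\bar s_i:=\min(1,s_i),
\]
with $s_i=\infty$ if there is no such $v$.

We bound the $\bar s_i$ by the leverage score count of Cohen et al.\ \cite{CLMMPS}. Let $\Pi$ be the projector onto the row space of $\Phi_S$. For $i\in S$,
\[
\Pi_{ii}=\min\{\|\pi\|_2^2:\Phi_S\pi=\phi_i\}=\min_{z\in\R}\{z^2+(1-z)^2s_i\}=\frac{s_i}{1+s_i},
\]
where the value is $1$ if $s_i=\infty$. Thus $\bar s_i\le2\Pi_{ii}$. Since $s_i$ is independent of $\varepsilon_i$,
\begin{equation}\label{eq:budget}
\eta\sum_i\E\bar s_i=\E\sum_{i\in S}\bar s_i\le2\,\E\tr\Pi\le2\delta N .
\end{equation}

In cases (a) and (b), put $\omega(s):=s$. In case (c), put
\[
\omega(s):=\Big(\frac{s}{L_0+\log(1/s)}\Big)^{\alpha/2-1},\qquad\omega(0):=0,
\]
where $L_0>0$ satisfies $(\alpha/2-1)(1+1/L_0)\le1$. In all cases $\omega$ is increasing on $(0,1]$ and $\omega(s)/s$ is nonincreasing. Hence $\omega(s)\le\omega(\delta)(1+s/\delta)$ for $s\in[0,1]$.

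In the setting of Lemma~\ref{le:scalar}, we have
\begin{equation}\label{eq:omega}
\E\big[\E[X|W]^2\big]\le2\E\zeta^2+2s\,\E\psi(U_1)^2\le C\omega(s)\qquad(0<s\le s_0).
\end{equation}
In case (a), this follows from part (b) of the lemma. In case (b), it follows from part (a) with $r=3$ and the $O$ version of \eqref{eq:equiv}. In case (c), use part (a) with $r=2$ if $\alpha\le3$, and with $r=3$ if $\alpha>3$. For either choice, $\min(1,\beta_r)>\alpha/2-1$.

Now condition on $\mathcal F_i$. If $0<s_i\le s_0$, apply \eqref{eq:hide} and \eqref{eq:omega} with the minimizing $v$. If $s_i=0$, then $\phi_i=0$ and $\E[x_i|\y,\mathcal F_i]=0$. If $s_i>s_0$, use $\E x_i^2=1\le\omega(\bar s_i)/\omega(s_0)$. This gives $\E[\E[x_i|\y]^2]\le C\,\E\omega(\bar s_i)$. By \eqref{eq:budget},
\[
1-D(\Phi)=\frac1N\sum_i\E\big[\E[x_i|\y]^2\big]\le C\omega(\delta)\Big(1+\frac1{\delta N}\sum_i\E\bar s_i\Big)\le C(1+2/\eta)\,\omega(\delta).
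\]
The bound is uniform in $\Phi$ and $N$, which proves the theorem. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop:oracle}}

By definition,
\[
1-H(\delta)=\sup_{0<\rho<1}\frac{1-G_2(\rho\delta)-\rho}{1-\rho}\ge0 .
\]
Let $A>\limsup t^4Q(t)$. Then $Q^{-1}(u)^2\le\sqrt{A/u}$ for small $u$, and \eqref{eq:G} gives $1-G_2(\kappa)\le2\sqrt{A\kappa}$ for small $\kappa$. For small $\delta$, the numerator is thus at most $2\sqrt{A\rho\delta}-\rho$. This is at most $A\delta$, and it is positive only if $\rho<4A\delta$. Hence $1-H(\delta)\le A\delta/(1-4A\delta)$.

If $0<A<\liminf t^4Q(t)$, then likewise $1-G_2(\kappa)\ge2\sqrt{A\kappa}$ for small $\kappa$. Taking $\rho=A\delta$ gives $1-H(\delta)\ge A\delta$ for small $\delta$. \hfill$\square$

\subsection{Proof of Theorem~\ref{th:sparse}}

Put $L:=\log(1/\delta)$ and $\bar\x:=\x/\|\x\|_2$, which is almost surely defined for large $N$. Given $\x$, the matrix $\Phi_N(I-\bar\x\bar\x^T)$ is independent of $\y$. After enlarging the probability space, we can therefore write
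\[
\Phi_N^T\y=\frac{\|\y\|_2^2}{\|\x\|_2^2}\,\x+\frac{\|\y\|_2}{\sqrt m}\big(\mathbf g-\langle\mathbf g,\bar\x\rangle\bar\x\big),
\]
where $\mathbf g\sim\mathcal N(0,I_N)$ is independent of $(\x,\y)$. The strong law gives $\|\x\|_2^2/N\to1$ almost surely. Gaussian tail bounds and Borel--Cantelli give $\|\y\|_2/\|\x\|_2\to1$ and $\langle\mathbf g,\bar\x\rangle/\sqrt m\to0$ almost surely.

Take the inner product with any solution of $\Phi_N\hat\x=\y$, and divide by $\|\y\|_2^2$. This yields
\begin{equation}\label{eq:interp}
1=\gamma_N\frac{\langle\x,\hat\x\rangle}{N}+\gamma_N'\frac{\langle\mathbf g,\hat\x\rangle}{\sqrt{mN}},
\end{equation}
where $\gamma_N$ and $\gamma_N'$ do not depend on $\hat\x$ and tend to $1$ almost surely.

Let $a>0$ be defined by $a^2:=2\sqrt\delta+T(\delta^{-1/4})$. By hypothesis $a^2=o(1/L)$ as $\delta\to0$. Almost surely for large $N$, every set $\Lambda$ of at most $m$ indices satisfies
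\begin{align*}
\|\x_\Lambda\|_2^2&\le m\delta^{-1/2}+\sum_ix_i^2\mathbf 1_{\{|x_i|>\delta^{-1/4}\}}\le a^2N,\\
\|\mathbf g_\Lambda\|_2^2&\le2Lm+\sum_i(g_i^2-2L)_+\le(2L+3)m .
\end{align*}
The first line uses the strong law. The second uses $\E(g_1^2-2L)_+\le\int_{2L}^\infty e^{-u/2}du=2\delta$, a fourth-moment bound for the centered sum, and Borel--Cantelli.

Now let $\hat\x$ have at most $m$ nonzero entries, and put $R:=\|\hat\x\|_2/\sqrt N$. Then $|\langle\x,\hat\x\rangle|\le aRN$, and \eqref{eq:interp} gives
\[
1\le R\big(\gamma_Na+\gamma_N'\sqrt{2L+3}\big).
\]
For small $\delta$ and large $N$, this implies $R^2\ge1/(2.1L)$ and $a\le R/10$. Consequently
\[
\frac{\|\hat\x-\x\|_2^2-\|\x\|_2^2}{N}\ge R^2-2aR\ge\frac{0.8}{2.1L}.
\]
Since $0.8/2.1>1/3$ and $\|\x\|_2^2/N\to1$, the theorem follows. \hfill$\square$

\end{document}
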